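\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PS}{\mathtt{PS}}
\newcommand{\TPS}{\mathtt{TPS}}
\newcommand{\MMS}{\mathtt{MMS}}

\title{Envy-Free Lotteries with an Optimal Ex-Post Share Guarantee under Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial time algorithm that divides indivisible goods among $n$ agents with additive valuations by an envy-free lottery, every outcome of which gives every agent at least $\frac{n}{2n-1}$ of her truncated proportional share and at least $\frac47$ of her maximin share. The first factor is optimal, and improves on the factor $\frac16$ previously known for envy-free lotteries \cite{MTW26}. For arbitrary monotone valuations, we show that there is an envy-free lottery over EFX allocations that leave out only an unenvied set of fewer than $n$ goods.
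\end{abstract}

\tableofcontents

\section{Introduction}

A set $G$ of indivisible goods is to be divided among a set $N$ of $n$ agents, where agent $i$ has an additive valuation $v_i: 2^G \rightarrow \R_{\ge 0}$. We look for a lottery over allocations $X = (X_1, \dots, X_n)$ that is fair both before and after the draw. Before the draw (\emph{ex-ante}) it should be envy-free, meaning that $\E[v_i(X_i)] \ge \E[v_i(X_j)]$ for all agents $i$ and $j$. After the draw (\emph{ex-post}) every agent should hold a good fraction of her fair share.

The standard ex-post benchmark is the maximin share (MMS) \cite{Bud11}, the value an agent can secure by splitting the goods into $n$ bundles and taking the worst one. The truncated proportional share (TPS) \cite{BEF22} is a more demanding benchmark that is never smaller than the MMS. Each of our two requirements is easy to meet alone. Handing all the goods to a random agent is ex-ante envy-free, and there is always an allocation giving every agent $\frac{n}{2n-1}$ of her TPS \cite{LMMS04,BEF22}. The latter factor cannot be improved: with $2n-1$ goods of value $1$, every TPS equals $\frac{2n-1}{n}$ and some agent receives at most one good.

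Meeting both requirements at once has proved harder. The lottery of \cite{AFSV24} is ex-ante envy-free and ex-post envy-free up to one good, but it may leave an agent with only about $\frac1n$ of her MMS. Babaioff, Ezra and Feige \cite{BEF22} guarantee half of the TPS ex-post, but they weaken the ex-ante requirement from envy-freeness to proportionality. Babaioff and Frosh \cite{BF26} obtain much better ex-post guarantees for three agents, again with ex-ante proportionality, and leave ex-ante envy-freeness as an open problem. For envy-free lotteries with any number of agents, the best guarantee we know of in the literature is $\frac16$ of the TPS, due to Ma, Tao and Wang \cite{MTW26}.

We show that, measured against the TPS, ex-ante envy-freeness costs nothing.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that, given $n$ agents with additive valuations, outputs an ex-ante envy-free lottery over at most $n(n-1)+1$ complete allocations. Every allocation $X$ in its support satisfies the following.
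\begin{enumerate}[(i)]
\item $v_i(X_i) \ge \frac{n}{2n-1} \TPS_i$ for every agent $i$.
\item $v_i(X_i) \ge \frac{4n}{7n-2} \MMS_i \ge \frac47 \MMS_i$ for every agent $i$.
\item $X$ is proportional up to one good (Prop1) and envy-free up to two goods (EF2).
\end{enumerate}
\end{theorem}

An envy-free lottery over complete allocations is also ex-ante proportional. Theorem \ref{thm:main} therefore strengthens both the ex-ante and the ex-post guarantee of \cite{BEF22}. In particular, it closes the gap between $\frac12$ and $\frac{n}{2n-1}$ left there, and raises the MMS factor from $\frac12$ to $\frac47$.

Our method also applies beyond additive valuations. Chaudhury et al.\ \cite{CKMS21} proved that an allocation that is envy-free up to any good (EFX) exists if a few unenvied goods may be left out. We show that their guarantee is compatible with exact ex-ante envy-freeness.

\begin{theorem}\label{thm:monotone}
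For any $n$ agents with monotone valuations, there is an ex-ante envy-free lottery in which every allocation $X$ in the support is EFX, and its set $P$ of unallocated goods satisfies $|P| < n$ and $v_i(P) \le v_i(X_i)$ for every agent $i$.
\end{theorem}

The closest earlier result is that of Kavitha et al.\ \cite{KPVVY25}. They obtain EFX with an unenvied set $P$ together with ex-ante $\frac12$-approximate envy-freeness. They obtain the bound $|P| < n$ for subadditive valuations, together with ex-ante $\frac12$-approximate proportionality.

\subsection{Overview of Proof}

Our algorithm bears a resemblance to the two phase algorithm of Viswanathan \cite{Vis26} for Nash social welfare. That paper observes that Shmoys-Tardos rounding \cite{ST93} does worst on an agent who holds a fraction of some large goods along with many small goods. The rounding gives her about the same small goods whether or not she wins a large good, although she needs them only when she loses. The remedy in \cite{Vis26} is to settle the large goods first, take the small goods away from the winners, and pass them on to the losers.

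The same defect is the reason an envy-free lottery can give an agent almost none of her MMS, and our remedy has a similar effect. However, \cite{Vis26} draws the winners by dependent rounding of a fractional allocation that is fixed beforehand, and needs the losers to be compensated only on average. We need them to be compensated in every outcome, and for this we cannot start from an arbitrary envy-free fractional allocation.

For example, take $n \ge 3$ and $2n$ goods. Agents $2, \dots, n$ value every good at $1$. Agent $1$ values $n-1$ large goods at $n+1$ each and the other goods at $1$ each. Guarantee (i) forces two goods on each of the agents $2, \dots, n$. Agent $1$ is left with at most two goods, so she must always win a large one. Hence the uniform fractional allocation, although envy-free, has no acceptable rounding. The choice of winners and the redistribution have to be made together. We do so with three ingredients.

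\medskip \noindent \textbf{Safe thresholds.} We give each agent $i$ a threshold $\theta_i$ that implies (i), (ii) and Prop1. A good is \emph{large} for her if it meets this threshold by itself. Call a bundle \emph{lean} for her if all its proper subsets are worth less than $\theta_i$. A lean bundle containing a large good contains nothing else, which resembles the rule that winners give up their small goods. We show that if the other agents hold only lean bundles, the remaining goods are worth at least $\theta_i$ to agent $i$.

\medskip \noindent \textbf{Weights in place of marginals.} Given positive weights $\alpha_1, \dots, \alpha_n$, call an allocation \emph{$\alpha$-efficient} if no permutation of its bundles increases $\sum_i \alpha_i v_i(X_i)$. By linear programming duality, a family of allocations supports an envy-free lottery as soon as it contains an $\alpha$-efficient allocation for every $\alpha$. This leaves a deterministic problem: for arbitrary weights, find an $\alpha$-efficient allocation that meets all the thresholds.

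\medskip \noindent \textbf{Redistribution by prices.} The difficulty in that problem is that an agent of high weight may claim any bundle we prepare for an agent of low weight. We let her do so, but she must give up the bundle she held. Bundles are passed along as in the Hungarian method until a waiting agent is served or some bundle is given up altogether. The prices we maintain ensure that a served agent never falls below her threshold. They also ensure that a bundle acceptable to a waiting agent is never given up. So at most $n$ such bundles need to be prepared before one more agent is served.

\subsection{Other Related Work}

Combining ex-ante and ex-post guarantees is known as best-of-both-worlds fairness \cite{AFSV24}. The algorithm of \cite{BEF22} also treats large goods before small ones, and uses linear programs to secure ex-ante proportionality. Akrami et al.\ \cite{AGST24} obtain $\frac34$ of the MMS ex-post and about $0.825$ of the MMS ex-ante. Ezra and Garbuz \cite{EG26} combine ex-ante proportionality with asymptotic and ordinal MMS guarantees. Feldman et al.\ \cite{FMNP24} combine $\frac12$-approximate ex-ante envy-freeness with $\frac12$-approximate EFX for subadditive valuations. The mechanisms of \cite{BFM26,MTW26} are truthful in expectation, a property we do not pursue. With no ex-ante requirement, $\frac79$ of the MMS can be guaranteed \cite{HZ25}.

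Several of our tools come from earlier work. For equal weights, $\alpha$-efficiency characterizes the allocations that subsidies can make envy-free \cite{HS19}. Our duality argument adapts the stationary distribution proof that correlated equilibria exist \cite{HS89}, and its algorithmic form adapts \cite{PR08}. Cole and Tao \cite{CT21} construct envy-free lotteries over families that are closed under permuting bundles; our families are not closed in this way. The counting behind the factor $\frac{n}{2n-1}$ follows \cite{BEF22}, and the counting behind $\frac47$ follows the analysis of EFX allocations in \cite{ABM18}. We allocate leftover goods by the repeated matchings of \cite{BDNSV20}. The proof of Theorem \ref{thm:monotone} adds prices to the update rules of \cite{CKMS21}.

\subsection{Organization}

Section \ref{sec:prelims} fixes notation. Section \ref{sec:thresholds} defines the thresholds, and Section \ref{sec:duality} reduces envy-free lotteries to $\alpha$-efficient allocations. Section \ref{sec:prices} introduces prices, which Section \ref{sec:algo} uses in the main algorithm. Section \ref{sec:monotone} treats monotone valuations. Section \ref{sec:together} derives the two theorems.

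\section{Preliminaries}\label{sec:prelims}

The agents are $N = \{1, \dots, n\}$ with $n \ge 2$, and there are $m = |G| \ge 1$ goods. Every valuation is monotone and has $v_i(\emptyset) = 0$. Unless we say otherwise, valuations are additive and rational. We write $S + g$ for $S \cup \{g\}$ and $S - g$ for $S \setminus \{g\}$.

An \emph{allocation} $X$ is a tuple of $n$ pairwise disjoint bundles. It is \emph{complete} if the bundles cover $G$. For distinct agents $i$ and $j$, let
\[
e_{ij}(X) = v_i(X_i) - v_i(X_j),
\]
and let $e(X) \in \R^{n(n-1)}$ be the vector of these numbers. A lottery is \emph{ex-ante envy-free} if $\E[e(X)] \ge 0$ in every coordinate.

An allocation is \emph{EF$k$} if for all $i, j$ there is a set $D \subseteq X_j$ with $|D| \le k$ and $v_i(X_i) \ge v_i(X_j \setminus D)$. It is \emph{EFX} if $v_i(X_i) \ge v_i(X_j - g)$ for all $i, j$ and all $g \in X_j$.

\subsection{Shares}

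The proportional share of agent $i$ is $\PS_i = v_i(G)/n$. A bundle $S$ is \emph{Prop1} for her if $v_i(S + g) \ge \PS_i$ for some $g \in G$. An allocation is Prop1 if each agent's bundle is Prop1 for her.

Her maximin share $\MMS_i$ is the maximum of $\min_j v_i(Y_j)$ over all partitions $(Y_1, \dots, Y_n)$ of $G$. Her truncated proportional share $\TPS_i$ is the largest $t$ such that
\[
\sum_{g \in G} \min\{v_i(g), t\} = nt.
\]
It can be computed in polynomial time, and $\MMS_i \le \TPS_i \le \PS_i$ \cite{BEF22}.

\subsection{Efficiency with Respect to Weights}

\begin{definition}[$\alpha$-Efficiency]
Let $\alpha \in \R^n_{>0}$. An allocation $X$ is $\alpha$-efficient if $\sum_i \alpha_i v_i(X_i) \ge \sum_i \alpha_i v_i(X_{\pi(i)})$ for every permutation $\pi$ of $N$.
\end{definition}

Adding the defining inequalities gives the following.

\begin{obs}\label{obs:union}
Suppose valuations are additive, and $X$ and $Y$ are $\alpha$-efficient allocations that use disjoint sets of goods. Then $(X_1 \cup Y_1, \dots, X_n \cup Y_n)$ is $\alpha$-efficient.
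\end{obs}

\subsection{The Ellipsoid Method}

A \emph{separation oracle} for a polyhedron $D$ takes a rational point. It either confirms that the point is in $D$, or returns an inequality that is valid for $D$ and violated by the point.

\begin{theorem}[{\cite[Theorem 6.4.1]{GLS88}}]\label{thm:gls}
Let $D \subseteq \R^d$ be defined by rational inequalities, each of encoding length at most $\varphi$. There is a deterministic algorithm that, given $d$, $\varphi$ and a separation oracle for $D$, decides whether $D$ is empty in oracle-polynomial time.
\end{theorem}

\section{Safe Thresholds}\label{sec:thresholds}

In this section we fix one agent and drop her index. We order the goods so that $v(g_1) \ge v(g_2) \ge \dots \ge v(g_m)$, and set $v(g_j) = 0$ for $j > m$.

\begin{definition}[Lean Sets and Safe Thresholds]\label{def:safe}
For $\theta > 0$, a set of goods is \emph{$\theta$-lean} if each of its proper subsets is worth less than $\theta$. A number $\theta \ge 0$ is \emph{safe} if $\theta = 0$, or if for every family of at most $n-1$ disjoint $\theta$-lean sets, the goods outside the family are worth at least $\theta$ in total.
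\end{definition}

A single good is always lean, however valuable it is. Larger lean sets have bounded value.

\begin{obs}\label{obs:lean}
If $S$ is $\theta$-lean and $|S| = s \ge 2$, then every good of $S$ is worth less than $\theta$, and $v(S) < \frac{s}{s-1}\theta$.
\end{obs}
\begin{proof}
Each good of $S$ forms a proper subset. Summing $v(S - g) < \theta$ over all $g \in S$ gives $(s-1)v(S) < s\theta$.
\end{proof}

We now give one safe threshold for each of the three share guarantees.

\begin{lemma}\label{lem:tps}
The threshold $\theta = \frac{n}{2n-1}\TPS$ is safe.
\end{lemma}
\begin{proof}
Assume $\theta > 0$, and let $\bar v$ be the additive valuation with $\bar v(g) = \min\{v(g), \TPS\}$. Then $\bar v(G) = n\TPS = (2n-1)\theta$. Every lean set $S$ has $\bar v(S) \le 2\theta$. For a single good this holds because $\TPS \le 2\theta$, and for larger sets it follows from Observation \ref{obs:lean}. So the goods outside at most $n-1$ lean sets are worth at least $(2n-1)\theta - 2(n-1)\theta = \theta$ under $\bar v$, and hence also under $v$.
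\end{proof}

\begin{lemma}\label{lem:prop1}
Let $t \ge 1$ be the least index with $v(g_1) + \dots + v(g_t) \ge \PS$, and let $\theta = \max\{0, \PS - v(g_t)\}$. Then $\theta$ is safe, and every bundle worth at least $\theta$ is Prop1.
\end{lemma}
\begin{proof}
Suppose $v(S) \ge \theta$. If $S$ contains all of $g_1, \dots, g_t$, then $v(S) \ge \PS$. Otherwise, adding a missing one of these goods raises its value to at least $\theta + v(g_t) \ge \PS$. So $S$ is Prop1.

For safety, assume $\theta > 0$ and let $S$ be $\theta$-lean. If $S \subseteq \{g_1, \dots, g_{t-1}\}$, then $v(S) \le \PS$ by the choice of $t$. Otherwise $S$ contains a good $g$ with $v(g) \le v(g_t)$, and $v(S) = v(S - g) + v(g) < \theta + v(g_t) = \PS$. So the goods outside at most $n-1$ lean sets are worth at least $\PS \ge \theta$.
\end{proof}

The MMS is NP-hard to compute, so we work with an upper bound on it. For integers $k, \ell \ge 0$ with $r = n - k - \ell \ge 1$, define
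\[
\sigma(k, \ell) = \frac1r \left( \sum_{j = 1}^{r} v(g_{k+j}) + \sum_{j > r + 2\ell} v(g_{k+j}) \right).
\]
Let $\sigma$ be the minimum of $\sigma(k, \ell)$ over all such pairs. It can be computed in polynomial time.

\begin{lemma}\label{lem:sigma}
$\MMS \le \sigma$.
\end{lemma}
\begin{proof}
Fix $k$ and $\ell$, and take a partition into $n$ bundles that are each worth at least $\MMS$. At least $r + \ell$ of the bundles avoid $g_1, \dots, g_k$; keep exactly $r + \ell$ such bundles. Among them, select the $r$ bundles with the fewest goods from $M = \{g_{k+1}, \dots, g_{k + r + 2\ell}\}$.

The selected bundles contain at most $r$ goods of $M$ in total. Otherwise one of them contains at least two, so each of the other $\ell$ bundles also contains at least two, and then $|M| > r + 2\ell$, which is false. Hence the selected bundles are together worth at most $r\sigma(k, \ell)$. They are also worth at least $r \MMS$.
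\end{proof}

\begin{lemma}\label{lem:mms}
The threshold $\theta = \frac{4n}{7n-2}\sigma$ is safe.
\end{lemma}
\begin{proof}
Assume $\theta > 0$. Suppose that the set $R$ of goods outside some family of at most $n-1$ disjoint lean sets has $v(R) < \theta$. Let the family have $k$ sets of size one, $a$ sets of size two and $b$ sets of size at least three, so that $k + a + b \le n-1$. Put
\[
\ell = \max\{0,\, 2a - (n-k)\} \qquad \text{and} \qquad r = n - k - \ell.
\]
Since $a \le n - k - 1$, we have $1 \le r \le n$.

Let $G'$ be obtained from $G$ by deleting the $k$ sets of size one. List $G'$ as $h_1, h_2, \dots$ in order of decreasing value, padded with zeros. Every good of $G'$ is worth less than $\theta$, by Observation \ref{obs:lean} and the bound on $v(R)$. Also $v(h_j) \ge v(g_{k+j})$ for every $j$. Therefore
\begin{equation}\label{eq:sigma}
r\sigma \le \sum_{j=1}^r v(h_j) + \sum_{j > r + 2\ell} v(h_j).
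\end{equation}
We bound the right hand side in two cases.

\medskip \noindent \textbf{Case 1:} $\ell = 0$. Here $2a \le r$ and $b \le r - 1 - a$. The right hand side of \eqref{eq:sigma} equals $v(G')$. By Observation \ref{obs:lean},
\[
v(G') < 2a\theta + \tfrac32 b\theta + \theta \le \left(\tfrac32 r + \tfrac12 a - \tfrac12\right)\theta \le \left(\tfrac74 r - \tfrac12\right)\theta.
\]

\noindent \textbf{Case 2:} $\ell > 0$. Here $r + 2\ell = 2a$ and $r = 2(n - k - a)$, so $b \le \frac r2 - 1$. The first sum in \eqref{eq:sigma} is at most $r\theta$. The second sum is the value of $G'$ without its $2a$ best goods. This is at most the value of $G'$ without the $a$ sets of size two, which is less than $\frac32 b\theta + \theta$. So the right hand side is less than
\[
r\theta + \tfrac32\left(\tfrac r2 - 1\right)\theta + \theta = \left(\tfrac74 r - \tfrac12\right)\theta.
\]

In both cases $\sigma < \left(\frac74 - \frac1{2r}\right)\theta \le \left(\frac74 - \frac1{2n}\right)\theta = \sigma$, a contradiction.
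\end{proof}

\begin{definition}[Thresholds and Large Goods]\label{def:theta}
For each agent $i$, let $\theta_i$ be the largest of her thresholds from Lemmas \ref{lem:tps}, \ref{lem:prop1} and \ref{lem:mms}. Agent $i$ \emph{accepts} a set $S$ if $v_i(S) \ge \theta_i$. A good is \emph{large} for her if she accepts it alone, and \emph{small} otherwise.
\end{definition}

The threshold $\theta_i$ is safe, since it equals one of three safe thresholds.

\section{From Weights to Lotteries}\label{sec:duality}

This section shows that $\alpha$-efficient allocations suffice to build an envy-free lottery. Lemmas \ref{lem:stationary} and \ref{lem:existence} hold for arbitrary valuations.

\begin{lemma}\label{lem:stationary}
Let $\lambda_{ij} > 0$ for all $i \ne j$. There is $\alpha \in \R^n_{>0}$ such that $\lambda \cdot e(X) \ge 0$ for every $\alpha$-efficient allocation $X$. If $\lambda$ is rational, such an $\alpha$ can be computed in polynomial time.
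\end{lemma}
\begin{proof}
The continuous time Markov chain on $N$ with transition rates $\lambda_{ij}$ is irreducible. It therefore has a unique stationary distribution $w$, and all entries of $w$ are positive. We find $w$ by solving the linear system
\[
\sum_{j \ne i} w_i \lambda_{ij} = \sum_{j \ne i} w_j \lambda_{ji} \quad \text{for all } i \in N, \qquad \qquad \sum_{i \in N} w_i = 1.
\]
Set $\alpha_i = 1/w_i$ and $f_{ij} = w_i \lambda_{ij}$. The equations say that $f$ is a circulation, so $f$ is a nonnegative combination of simple directed cycles.

Let $X$ be $\alpha$-efficient. Applying the definition to the permutation that rotates a cycle $C$ gives $\sum_{(i,j) \in C} \alpha_i e_{ij}(X) \ge 0$. Summing over the cycles,
\[
\lambda \cdot e(X) = \sum_{i \ne j} f_{ij}\, \alpha_i e_{ij}(X) \ge 0. \qedhere
\]
\end{proof}

For a family $\F$ of allocations, define the polyhedron
\[
D(\F) = \left\{\lambda \in \R_{\ge 0}^{n(n-1)} : \lambda \cdot e(X) \le -1 \text{ for all } X \in \F \right\}.
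\]
By Farkas' lemma, $D(\F)$ is empty if and only if there is a nonzero vector $x \in \R^{\F}_{\ge 0}$ with $\sum_{X \in \F} x_X e(X) \ge 0$. That is, $D(\F)$ is empty exactly when $\F$ supports an ex-ante envy-free lottery.

\begin{lemma}\label{lem:existence}
If $\F$ contains an $\alpha$-efficient allocation for every $\alpha \in \R^n_{>0}$, then $\F$ supports an ex-ante envy-free lottery.
\end{lemma}
\begin{proof}
Let $V = \max\{1, \max_i v_i(G)\}$, so that $|e_{ij}(X)| \le V$ always. Take any $\lambda \ge 0$, and let $\lambda'$ be obtained by adding $\eta = \frac{1}{2n^2V}$ to every coordinate. Apply Lemma \ref{lem:stationary} to $\lambda'$, and let $X \in \F$ be $\alpha$-efficient for the resulting $\alpha$. Then
\begin{equation}\label{eq:violated}
\lambda \cdot e(X) \ge \lambda' \cdot e(X) - \eta n^2 V \ge -\tfrac12.
\end{equation}
So $\lambda \notin D(\F)$. As $\lambda$ was arbitrary, $D(\F)$ is empty.
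\end{proof}

\begin{lemma}\label{lem:ellipsoid}
Let valuations be additive. Suppose that for every rational $\alpha > 0$, an $\alpha$-efficient member of $\F$ can be found in polynomial time. Then an ex-ante envy-free lottery over at most $n(n-1)+1$ members of $\F$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
We first build a polynomial time separation oracle for $D(\F)$. If the query $\lambda$ has a negative coordinate, the oracle returns that nonnegativity constraint. Otherwise it computes $X$ as in the proof of Lemma \ref{lem:existence} and returns the constraint of $X$, which is violated by \eqref{eq:violated}.

Every constraint of $D(\F)$ has polynomial encoding length. So the algorithm of Theorem \ref{thm:gls} reports in polynomial time that $D(\F)$ is empty. Let $\F'$ be the polynomially many allocations returned during this run. All the oracle's answers are also correct answers for $D(\F')$, so the same run shows that $D(\F')$ is empty. Hence the linear program
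\[
x \in \R^{\F'}_{\ge 0}, \qquad \sum_{X \in \F'} x_X = 1, \qquad \sum_{X \in \F'} x_X e(X) \ge 0
\]
is feasible. It has polynomial size, and we output one of its vertices. Apart from nonnegativity there are $n(n-1)+1$ constraints, so a vertex has at most that many nonzero coordinates.
\end{proof}

\section{Bids and Prices}\label{sec:prices}

Fix weights $\alpha \in \R^n_{>0}$. Each agent $i$ has a \emph{level} $c_i \ge 0$. Her \emph{bid} for a set $S$ and the \emph{price} of $S$ are
\[
b_i(S) = \alpha_i\left(v_i(S) - c_i\right) \qquad \text{and} \qquad p(S) = \max_{i \in N} b_i(S).
\]
Agent $i$ is a \emph{top bidder} for $S$ if $b_i(S) = p(S)$. We will use three immediate facts. A subset of $S$ has price at most $p(S)$. Raising levels never raises a price. Finally, $p(S) \le 0$ means that $v_i(S) \le c_i$ for every agent $i$; in particular, $p(\emptyset) \le 0$.

\begin{definition}[Market State]\label{def:state}
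A market state consists of levels $c$, a partition of the agents into \emph{served} and \emph{waiting} agents, and disjoint bundles $X_i$ \emph{held} by the served agents. Each served agent $i$ must be a top bidder for $X_i$, and $p(X_i)$ must be nonnegative.
\end{definition}

\begin{obs}\label{obs:efficient}
In a market state, every served agent has $v_i(X_i) \ge c_i$. If all agents are served, then $X$ is $\alpha$-efficient.
\end{obs}
\begin{proof}
The first statement says that $b_i(X_i) \ge 0$. For the second, every permutation $\pi$ satisfies $\sum_i b_i(X_i) = \sum_i p(X_{\pi(i)}) \ge \sum_i b_i(X_{\pi(i)})$. The terms $\alpha_i c_i$ are the same on both sides and cancel.
\end{proof}

The next lemma adds one bundle to a market state. It is a single phase of the Hungarian method \cite{Kuh55}, with a reserve price of zero. Held bundles may be empty, and we count them with multiplicity.

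\begin{lemma}[Insertion]\label{lem:insert}
Consider a market state and a set $B$ that is disjoint from the held bundles and has $p(B) \ge 0$. In polynomial time, we can reach a new market state in which no level has decreased, the levels of the previously waiting agents are unchanged, and one of the following holds.
\begin{enumerate}[(a)]
\item Exactly one more agent is served, and the held bundles are the old ones together with $B$.
\item The same agents are served, and the held bundles are the old ones together with $B$, except for one \emph{released} bundle $Y$ (possibly $B$ itself). At the new levels, $p(Y) = 0$ and $v_i(Y) < c_i$ for every waiting agent $i$.
\end{enumerate}
In both cases, every previously served agent remains served.
\end{lemma}
\begin{proof}
A \emph{chain} is a sequence of distinct agents $k_1, \dots, k_r$ such that $k_1$ is a top bidder for $B$ and, for each $t < r$, agent $k_t$ is served and $k_{t+1}$ is a top bidder for $X_{k_t}$. To \emph{shift} along the chain, we give $B$ to $k_1$ and give $X_{k_t}$ to $k_{t+1}$ for each $t < r$. Each of these agents then holds a bundle of nonnegative price for which she is a top bidder.

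Let $R$ be the set of agents that lie on some chain; it can be found by graph search. Let $\mathcal T$ consist of $B$ and the bundles held by agents of $R$. Every top bidder for a member of $\mathcal T$ lies in $R$. We apply the first of the following rules that fits, and repeat until we stop.
\begin{enumerate}[(1)]
\item If $R$ contains a waiting agent, shift along a chain that ends at her, and stop. This gives (a).
\item If $p(B) = 0$, release $B$ and stop. Otherwise, if $p(X_k) = 0$ for some $k \in R$, shift along a chain that ends at $k$, release her old bundle, and stop. The top bidders for the released bundle lie in $R$, and $R$ has no waiting agent. So every waiting agent bids less than $0$ for it. This gives (b).
\item Otherwise, raise $c_k$ by $\varepsilon/\alpha_k$ for every $k \in R$, where
\[
\varepsilon = \min_{T \in \mathcal T} \Big( p(T) - \max\big(\{0\} \cup \{b_l(T) : l \notin R\}\big) \Big).
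\]
\end{enumerate}

Consider rule (3). Every member of $\mathcal T$ has positive price and has all its top bidders in $R$, so $\varepsilon > 0$. Only served agents have their levels raised, and each of their bids falls by $\varepsilon$. By the choice of $\varepsilon$, each member of $\mathcal T$ keeps its top bidders and keeps a nonnegative price. A bundle held by an agent outside $R$ keeps its price, and its holder remains a top bidder. So we still have a market state, $p(B) \ge 0$ still holds, and all chains remain chains.

The bundle attaining the minimum in rule (3) now has price $0$ or has a top bidder outside $R$. Hence we either stop in the next iteration or $R$ grows. There are therefore at most $n+1$ iterations.
\end{proof}

\section{The Main Algorithm}\label{sec:algo}

We now solve the deterministic problem that Section \ref{sec:duality} left us with. The thresholds $\theta_i$ are those of Definition \ref{def:theta}.

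\begin{theorem}\label{thm:oracle}
Given additive valuations and a rational $\alpha \in \R^n_{>0}$, we can compute in polynomial time a complete allocation $Z$ that is $\alpha$-efficient, is EF2, and has $v_i(Z_i) \ge \theta_i$ for every agent $i$.
\end{theorem}

The algorithm maintains a market state. The goods that are not held are split into a \emph{bag} $A$ and a \emph{pool} $P$. Initially $c = \theta$, $A = \emptyset$ and $P = G$. Agents with $\theta_i = 0$ are served with the empty bundle, and all other agents are waiting. This is a market state, because the former agents bid $0$ for the empty bundle and the latter bid less.

Steps 1 and 2 both consist of \emph{rounds}. A round on a good $g \in P$ does the following.
\begin{description}
\item[(R1)] Remove $g$ from $P$, and let $B = A + g$.
\item[(R2)] If some waiting agent accepts $B$, call the round \emph{closing}. In this case, delete goods from $B$ one at a time, for as long as this can be done while some waiting agent still accepts what remains. Return the deleted goods to $P$.
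\item[(R3)] If $p(B) < 0$, set $A = B$. Otherwise, insert $B$ using Lemma \ref{lem:insert}. After outcome (a), set $A = \emptyset$. After outcome (b), set $A$ to be the released bundle.
\end{description}

\subsection{Step 1: Large Goods}

While the pool contains a good that is large for some waiting agent, we run a round on that good. The analysis will show that no waiting agent ever accepts the bag. So (R2) strips away the contents of the bag, and the large good enters the market alone. The prices decide who wins it.

\subsection{Step 2: Small Good Redistribution}

While some agent is waiting, we run a round on an arbitrary good of the pool. These rounds gather small goods into bundles for the agents who have not won a large good. A served agent may switch to such a bundle, but she then passes on the bundle she held. When a bundle is released, it becomes the new bag and its goods are used again.

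Let $X$ be the allocation at the end of this step.

\subsection{Step 3: Leftover Goods}

Let $L = A \cup P$, and add dummy goods of value zero until $|L|$ is a multiple of $n$. While $L$ is nonempty, we compute a maximum weight matching that gives each agent one good of $L$, where giving $g$ to $i$ has weight $\alpha_i v_i(g)$. We then remove the matched goods from $L$.

Let $Y_i$ be the set of goods that agent $i$ receives in this step. The output is $Z_i = X_i \cup Y_i$, with the dummy goods discarded.

\subsection{Analysis}

We first establish the invariants of Steps 1 and 2, then bound the number of rounds, and finally account for Step 3.

\begin{lemma}\label{lem:invariants}
Before and after every round, the following hold.
\begin{description}
\item[(I1)] We have a market state with $c \ge \theta$, and $c_i = \theta_i$ for every waiting agent $i$.
\item[(I2)] Every held bundle is $\theta_i$-lean under $v_i$ for every waiting agent $i$.
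\item[(I3)] Every nonempty held bundle $S$ contains a good $g$ with $p(S - g) \le 0$.
\item[(I4)] $p(A) \le 0$, and no waiting agent accepts $A$.
\end{description}
Moreover, the pool is nonempty whenever some agent is waiting.
\end{lemma}
\begin{proof}
The invariants hold initially, since every waiting agent has $\theta_i > 0$. Assume they hold before a round on the good $g$, and let $B$ be the set obtained after (R2).

The set $B$ is lean for every waiting agent. In a closing round, no waiting agent accepts any set $B - h$ with $h \in B$, and so none accepts any proper subset of $B$. In any other round, no waiting agent accepts even $B$ itself.

The set $B$ still contains $g$. Indeed, goods are deleted only in a closing round, where $B$ remains accepted by a waiting agent, while by (I4) no subset of $A$ is. Hence $B - g \subseteq A$, and $p(B - g) \le 0$.

If $p(B) < 0$, then no waiting agent accepts $B$, by (I1). The new bag satisfies (I4), and the market state is unchanged.

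Otherwise we insert $B$, and Lemma \ref{lem:insert} preserves (I1). The only bundle that can be newly held is $B$. No price rises and no agent starts waiting, so (I2) and (I3) hold for all held bundles. The new bag is either empty or the released bundle of outcome (b), and in both cases it satisfies (I4).

For the last statement, suppose that agent $i$ is waiting and the pool is empty. At most $n-1$ bundles are held, all of them are lean for $i$, and the goods outside them form the bag. Since $\theta_i$ is safe, agent $i$ accepts the bag. This contradicts (I4).
\end{proof}

\begin{lemma}\label{lem:rounds}
Steps 1 and 2 end after $O(n^2 m)$ rounds and take polynomial time.
\end{lemma}
\begin{proof}
Consider a period during which the set of waiting agents does not change. Call a bundle \emph{wanted} if some waiting agent accepts it. By (I1) and outcome (b) of Lemma \ref{lem:insert}, a wanted bundle is never released.

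In a closing round, $B$ is wanted, so $p(B) \ge 0$ and $B$ is inserted. Unless this serves a new agent, the number of wanted bundles that are held increases by one. This number never decreases during the period, and it is at most $n-1$. So there are at most $n$ closing rounds in a period, including the one that may end it. There are at most $n$ periods, and hence at most $n^2$ closing rounds in all.

Every other round shrinks the pool by one good. So at most $m$ of them occur in a row, and the bound on the number of rounds follows.

It remains to bound the size of the numbers. Let $Q$ be a common denominator of all the numbers $\alpha_i v_i(g)$ and $\alpha_i\theta_i$; it has polynomial encoding length. Each $\varepsilon$ in Lemma \ref{lem:insert} is a bid or a difference of two bids. By induction, every $\alpha_i c_i$ remains an integer multiple of $1/Q$. It also remains between $0$ and $\alpha_i v_i(G)$, by (I1) and Observation \ref{obs:efficient}.
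\end{proof}

\begin{lemma}\label{lem:leftover}
The allocation $Y$ of Step 3 is $\alpha$-efficient and EF1.
\end{lemma}
\begin{proof}
Each matching has maximum weight, so it is an $\alpha$-efficient allocation of the goods it uses. By Observation \ref{obs:union}, $Y$ is $\alpha$-efficient.

Agent $i$ weakly prefers her good in the $t$-th matching to every good that remains after that matching. Otherwise an exchange would increase the weight, as $\alpha_i > 0$. In particular, she weakly prefers it to the good of any agent $j$ in the $(t+1)$-th matching. Summing over $t$ shows that $v_i(Y_i)$ is at least her value for $Y_j$ without the good from the first matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
By Lemmas \ref{lem:invariants} and \ref{lem:rounds}, Step 2 ends in polynomial time with every agent served. By Observation \ref{obs:efficient} and (I1), $X$ is $\alpha$-efficient and $v_i(X_i) \ge c_i \ge \theta_i$ for all $i$.

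By (I3), every nonempty $X_j$ contains a good $g$ with $v_i(X_j - g) \le c_i \le v_i(X_i)$ for all $i$. So $X$ is EF1. Step 3 takes polynomial time and allocates all the remaining goods. By Lemma \ref{lem:leftover} and Observation \ref{obs:union}, $Z$ is $\alpha$-efficient. It is EF2 because it is the union of two EF1 allocations.
\end{proof}

\section{Monotone Valuations}\label{sec:monotone}

In this section, valuations are only assumed to be monotone. The definitions of Section \ref{sec:prices}, the three facts about prices, and Observation \ref{obs:efficient} do not use additivity.

\begin{theorem}\label{thm:efx-weights}
For every $\alpha \in \R^n_{>0}$, there is an $\alpha$-efficient EFX allocation $X$ whose set $P$ of unallocated goods satisfies $|P| < n$ and $v_i(P) \le v_i(X_i)$ for every agent $i$.
\end{theorem}

Call a market state $(X, c)$ \emph{tight} if all agents are served and every proper subset of every held bundle has price at most $0$. The empty allocation with $c = 0$ is tight. For a fixed $X$, the levels that make $(X, c)$ tight form a closed set, which is bounded because $0 \le c_i \le v_i(X_i)$. There are finitely many allocations. We can therefore choose a tight state that maximizes, in order of priority,
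\[
\text{(1) } \sum_i \alpha_i c_i, \qquad \text{(2) } \sum_i p(X_i), \qquad \text{(3) the number of allocated goods.}
\]
Let $P$ be its set of unallocated goods, and let $N_0$ be the set of agents $i$ with $p(X_i) = 0$. Form a directed graph on $N$ with an arc from $k$ to $l$ whenever $l$ is a top bidder for $X_k$.

\begin{claim}\label{claim:reach}
Every agent has a directed path, possibly of length zero, to $N_0$.
\end{claim}
\begin{proof}
Suppose the set $R$ of agents reachable from some agent avoids $N_0$. Raise $c_k$ by $\varepsilon/\alpha_k$ for every $k \in R$. A bundle held in $R$ has positive price and has all its top bidders in $R$. So for small $\varepsilon > 0$, its holder remains a top bidder and its price remains positive. A bundle held outside $R$ keeps its price, and its holder remains a top bidder. No price rises, so the state is still tight. This contradicts criterion (1).
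\end{proof}

\begin{claim}\label{claim:pool}
$p(P) \le 0$.
\end{claim}
\begin{proof}
Otherwise, let $B$ be an inclusion-minimal subset of $P$ with positive price, and let $k_1$ be a top bidder for $B$. By Claim \ref{claim:reach}, there is a simple path $k_1, \dots, k_r$ with $k_r \in N_0$. Give $B$ to $k_1$, give $X_{k_t}$ to $k_{t+1}$ for each $t < r$, and leave the old bundle of $k_r$ unallocated. The new state is tight and has the same levels. Its sum of prices is larger by $p(B)$, which contradicts criterion (2).
\end{proof}

\begin{claim}\label{claim:size}
$|P| < n$.
\end{claim}
\begin{proof}
Otherwise, we can choose distinct goods $g_j \in P$ for all $j \in N_0$.

Suppose first that $p(X_j + g_j) \le 0$ for some $j \in N_0$. By monotonicity $b_j(X_j + g_j) \ge 0$, so $j$ is a top bidder for $X_j + g_j$, at price $0$. All subsets of this bundle have price at most $0$. Adding $g_j$ to $X_j$ thus keeps the state tight and leaves criteria (1) and (2) unchanged. This contradicts criterion (3).

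So for each $j \in N_0$, we can choose an inclusion-minimal set $B_j \subseteq X_j + g_j$ of positive price. Let $s(j)$ be a top bidder for $B_j$. For each $j \notin N_0$, let $B_j = X_j$, and let $s(j)$ be the next agent on a shortest path from $j$ to $N_0$. The sets $B_j$ are disjoint, and $s(j)$ is a top bidder for $B_j$ for every $j \in N$.

The map $s: N \rightarrow N$ has a cycle $C$, possibly a fixed point. This cycle meets $N_0$, because outside $N_0$ the map strictly decreases the distance to $N_0$. For each $j \in C$, replace the bundle of $s(j)$ by $B_j$. The new state is tight and has the same levels. Its sum of prices is larger by $\sum_{j \in C \cap N_0} p(B_j) > 0$, which contradicts criterion (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:efx-weights}]
By Observation \ref{obs:efficient}, $X$ is $\alpha$-efficient and $v_i(X_i) \ge c_i$ for all $i$. Tightness gives $v_i(X_j - g) \le c_i$ for all $i, j$ and all $g \in X_j$, so $X$ is EFX. Claim \ref{claim:pool} gives $v_i(P) \le c_i \le v_i(X_i)$, and Claim \ref{claim:size} gives $|P| < n$.
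\end{proof}

\section{Putting the Pieces Together}\label{sec:together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compute the thresholds $\theta_i$ of Definition \ref{def:theta}. Let $\F$ be the family of complete EF2 allocations that give every agent $i$ value at least $\theta_i$. Every member of $\F$ satisfies (i) and (ii), by the definition of $\theta_i$ and Lemma \ref{lem:sigma}. It is Prop1 by Lemma \ref{lem:prop1}, so it also satisfies (iii).

By Theorem \ref{thm:oracle}, an $\alpha$-efficient member of $\F$ can be found in polynomial time for every rational $\alpha > 0$. Lemma \ref{lem:ellipsoid} then computes the required lottery.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Let $\F$ be the family of EFX allocations whose unallocated goods form an unenvied set of size less than $n$. By Theorem \ref{thm:efx-weights}, $\F$ contains an $\alpha$-efficient allocation for every $\alpha > 0$. The theorem follows from Lemma \ref{lem:existence}.
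\end{proof}

\begin{remark}
Omitting Step 3 gives an envy-free lottery with the same share guarantees whose outcomes are EF1, but possibly incomplete. We do not know whether completeness and EF1 can be had together with these guarantees. The TPS factor in Theorem \ref{thm:main} is optimal for every $n$, but we make no such claim for the MMS factor. Theorem \ref{thm:monotone} is an existence result, and we do not claim a polynomial time algorithm for it.
\end{remark}

\begin{thebibliography}{KPVVY25}

\bibitem[ABM18]{ABM18}
G.~Amanatidis, G.~Birmpas, and E.~Markakis.
Comparing approximate relaxations of envy-freeness.
In \emph{IJCAI}, 2018.

\bibitem[AFSV24]{AFSV24}
H.~Aziz, R.~Freeman, N.~Shah, and R.~Vaish.
Best of both worlds: Ex ante and ex post fairness in resource allocation.
\emph{Operations Research}, 2024.

\bibitem[AGST23]{AGST24}
H.~Akrami, J.~Garg, E.~Sharma, and S.~Taki.
Improving approximation guarantees for maximin share.
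arXiv:2307.12916, 2023.

\bibitem[BDNSV20]{BDNSV20}
J.~Brustle, J.~Dippel, V.~V. Narayan, M.~Suzuki, and A.~Vetta.
One dollar each eliminates envy.
In \emph{EC}, 2020.

\bibitem[BEF22]{BEF22}
M.~Babaioff, T.~Ezra, and U.~Feige.
On best-of-both-worlds fair-share allocations.
In \emph{WINE}, 2022. arXiv:2102.04909.

\bibitem[BF26]{BF26}
M.~Babaioff and G.~Frosh.
Near-optimal best-of-both-worlds fairness for few agents.
arXiv:2602.14668, 2026.

\bibitem[BFM26]{BFM26}
M.~Babaioff, U.~Feige, and N.~Manaker Morag.
Truthful-in-expectation mechanisms for MMS approximation.
In \emph{FOCS}, 2026. arXiv:2604.27211.

\bibitem[Bud11]{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 2011.

\bibitem[CKMS21]{CKMS21}
B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa.
A little charity guarantees almost envy-freeness.
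\emph{SIAM Journal on Computing}, 2021.

\bibitem[CT21]{CT21}
R.~Cole and Y.~Tao.
On the existence of Pareto efficient and envy-free allocations.
\emph{Journal of Economic Theory}, 2021.

\bibitem[EG26]{EG26}
T.~Ezra and T.~Garbuz.
Fair share allocations for almost all agents.
arXiv:2609.33234, 2026.

\bibitem[FMNP24]{FMNP24}
M.~Feldman, S.~Mauras, V.~V. Narayan, and T.~Ponitka.
Breaking the envy cycle: Best-of-both-worlds guarantees for subadditive valuations.
In \emph{EC}, 2024.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem[HS89]{HS89}
S.~Hart and D.~Schmeidler.
Existence of correlated equilibria.
\emph{Mathematics of Operations Research}, 1989.

\bibitem[HS19]{HS19}
D.~Halpern and N.~Shah.
Fair division with subsidy.
In \emph{SAGT}, 2019.

\bibitem[HZ25]{HZ25}
X.~Huang and S.~Zhou.
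An FPTAS for 7/9-approximation to maximin share allocations.
arXiv:2511.13056, 2025.

\bibitem[KPVVY25]{KPVVY25}
T.~Kavitha, S.~Panchapakesan, R.~Vaish, V.~Viswanathan, and J.~Yadav.
Best-of-both-worlds guarantees with fairer endings.
Preprint, 2025.

\bibitem[Kuh55]{Kuh55}
H.~W. Kuhn.
The Hungarian method for the assignment problem.
\emph{Naval Research Logistics Quarterly}, 1955.

\bibitem[LMMS04]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{EC}, 2004.

\bibitem[MTW26]{MTW26}
M.~Ma, B.~Tao, and F.~Wang.
Truthful-in-expectation mechanism with constant maximin-share guarantee.
arXiv:2609.35670, 2026.

\bibitem[PR08]{PR08}
C.~H. Papadimitriou and T.~Roughgarden.
Computing correlated equilibria in multi-player games.
\emph{Journal of the ACM}, 2008.

\bibitem[ST93]{ST93}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
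\emph{Mathematical Programming}, 1993.

\bibitem[Vis26]{Vis26}
V.~Viswanathan.
A better-than-$e^{1/e}$ approximation algorithm for Nash social welfare under additive valuations.
arXiv:2607.13340, 2026.

\end{thebibliography}

\end{document}
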